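\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Carleman Estimates and Null Controllability\\ of the Heat Equation on Arbitrary Voronoi Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper treats the question of whether Carleman estimates survive discretization on unstructured meshes. The spatial domain, a smooth bounded subset of $\R^n$, is replaced by the Delaunay graph of an arbitrary finite point set and its Voronoi dual, augmented by boundary cells. We prove that the Laplacian of discrete exterior calculus on this pair satisfies a global Carleman estimate for large parameters $\tau\le c\,h^{-4/5}$, where $h$ is the covering radius. No regularity of the mesh is assumed. The exponent $4/5$ is optimal for every $n\ge2$, even among quasi-uniform meshes, so the range $\tau\le c/h$ known for Cartesian grids does not extend. As consequences, the Lebeau-Robbiano inequality holds for discrete eigenvalues up to $c\,h^{-8/5}$, and uniformly bounded controls steer the spatially discrete heat equation, in time $T$, to a state of relative size $\exp(-cTh^{-8/5})$.
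\end{abstract}

\section{Introduction}
The aim of this paper is to determine the range in which Carleman estimates hold for the Laplacian discretized on an unstructured mesh, and to apply the answer to the control of diffusion.

The heat equation can be driven to rest, in any positive time, by a source acting on an arbitrarily small open set \cite{LR,FI}. Both classical proofs rest on a Carleman estimate, that is, an a priori inequality with an exponential weight $e^{\tau\varphi}$ whose constant does not depend on the large parameter $\tau$. Spatial discretization damages this property. An example due to Kavian shows that the five-point scheme on a square has an eigenvector which vanishes off the diagonal and is therefore out of reach of the control \cite{Zuazua}. One consequently asks for controls that stay bounded as the mesh size $h$ tends to zero and leave as small a final state as possible.

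For Cartesian grids and their smooth deformations the problem was solved by Boyer, Hubert and Le Rousseau \cite{BHL1,BHL2}. They proved discrete Carleman estimates for $\tau\le c/h$, a spectral inequality for eigenvalues up to $c/h^2$, and a bound $e^{-c/h^2}$ for the final state. In the presence of bounded potentials, the bound $e^{-c/h}$ was obtained in \cite{BL}. These proofs imitate the continuous commutator calculation and use the product structure of the grid throughout. For general meshes, the method of Labb\'e and Tr\'elat \cite{LT} gives a final state of the size of a fixed power of $h$; see \cite{Boyer} for a survey. To the best of our knowledge, it has remained open whether a discrete Carleman estimate, or an exponentially small final state, can be had on unstructured meshes in dimension two or higher.

We take our point of departure from Seslija, van der Schaft and Scherpen \cite{SSS}, who discretize port-Hamiltonian systems by pairing cochains on a primal complex with cochains on its circumcentric dual, completed by cells on the boundary. Two features of their construction matter here. Summation by parts holds exactly, boundary term included, and the discretization error is concentrated in the residual of the diagonal Hodge star. The first feature will give weighted energy estimates without any condition on the shapes of the cells. The second will allow us to carry a Carleman estimate from the domain to the mesh, with no discrete commutator calculation.

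Transferring an estimate by comparison of a discrete and a continuous operator is an idea that Ervedoza \cite{Erv} and Miller \cite{Miller2} applied to conservative systems. In the parabolic problem, the quantities to be observed are exponentially small, and a global error of polynomial size overwhelms them. The comparison therefore has to be made in the exponentially weighted norms themselves. Our unweighted flux estimates are akin to those of finite volume theory \cite{EGH}. For convergence of discrete exterior calculus on shape-regular well-centered meshes we refer to \cite{GP}.

\vspace{0.15cm}
\noindent\textbf{Contribution and outline of the paper.} Section~\ref{S2} records the continuous Carleman estimate in the form we need. Section~\ref{S3} introduces the primal and dual complexes and derives the weighted energy estimate. Section~\ref{S4} bounds the discretization error in weighted norms. The main result, a Carleman estimate for $\tau\le c\,h^{-4/5}$ on every Voronoi complex, is Theorem~\ref{main}. In Section~\ref{S6} we deduce null controllability up to $\exp(-cTh^{-8/5})$ and the discrete Lebeau-Robbiano inequality. Finally, Section~\ref{S7} constructs quasi-uniform meshes which show that the exponent $4/5$ cannot be improved.

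\section{Carleman Estimates in the Continuous Setting}\label{S2}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with $C^\infty$ boundary and outer normal $\nu$, and let $\omega\subset\Omega$ be open and nonempty. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of the complex space $L^2(\Omega)$. The operator $L=-\Delta$ has domain $D(L)=\{w\in H^2(\Omega):\partial_\nu w=0\}$. Given a real $\varphi\in C_c^\infty(\R^n)$ and $\tau\ge1$, put
\[
\|w\|_\pm=\|e^{\pm\tau\varphi}w\|,\qquad \|w\|_{j,\pm}=\sum_{i=0}^j\tau^{-i}\|D^iw\|_\pm .
\]
Constants, including those implicit in $\lesssim$ and $O(\cdot)$, may depend on $\Omega$, $\omega$, $\varphi$ and on parameters that have been fixed. They never depend on $\tau$ or on the mesh.

Choose an open set $\omega_0\Subset\omega$. There is an $\eta\in C^\infty(\overline\Omega)$ with $\eta>0$ in $\Omega$, $\eta=0$ on $\partial\Omega$, and $\nabla\eta\ne0$ on $\overline\Omega\setminus\omega_0$ \cite[Lemma 1.1]{FI}. The next theorem is a stationary form of the estimate of Fursikov and Imanuvilov. We reproduce their argument with two weights in order to keep track of the spectral parameter.

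\begin{thm}\label{cont}
There are $\lambda,\tau_0\ge1$ and $\theta\in(0,1]$ such that, with $\varphi=e^{\lambda\eta}$ on $\overline\Omega$,
\begin{equation}\label{eq:cont}
\tau^{3/2}\|w\|_+\lesssim\|(L-z)w\|_++\tau^{3/2}\|1_\omega w\|_+
\end{equation}
for all $\tau\ge\tau_0$, all $z\in\mathbb C$ with $|\re z|\le\theta\tau^2$, and all $w\in D(L)$.
\end{thm}

\begin{proof}
By density we may take $w$ smooth. Write $z=a+i\sigma$. For $\phi=e^{\pm\lambda\eta}$ set
\[
v=v_\pm=e^{\tau\phi}w,\quad X=\tau\nabla\phi,\quad\gamma=\tau\lambda^2\phi|\nabla\eta|^2,\quad k=\dv X+\gamma,\quad W=|X|^2+a .
\]
Then $e^{\tau\phi}(L-z)w+\gamma v=P_1v+P_2v$, where $P_1v=-\Delta v-Wv$ and $P_2v=2X\cdot\nabla v+kv-i\sigma v$. On $\partial\Omega$ we have $X=\beta\nu$ and $\partial_\nu v=\beta v$, with $\beta=\pm\tau\lambda\partial_\nu\eta$. In particular $\bar v\,\partial_\nu v$ is real, so $\sigma$ drops out when we integrate by parts:
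\begin{align*}
\re(P_1v,P_2v)={}&\int_\Omega 2DX(\nabla v,\nabla\bar v)+\gamma|\nabla v|^2+(X\cdot\nabla W-\gamma W)|v|^2+\re(\bar v\,\nabla k\cdot\nabla v)\\
&+\int_{\partial\Omega}\beta|\nabla_{\rm tan}v|^2-(2\beta^2+a+k)\beta|v|^2 .
\end{align*}
Since $D^2\phi=\lambda^2\phi\,\nabla\eta\otimes\nabla\eta\pm\lambda\phi D^2\eta$, the volume integrand is at least
\[
\tau\phi(\lambda^2|\nabla\eta|^2-C\lambda)|\nabla v|^2+\tau^3\phi^3(\lambda^4|\nabla\eta|^4-C\lambda^3)|v|^2-C_\lambda\big((\theta\tau^3+\tau^2)|v|^2+|\nabla v|^2\big),
\]
with $C$ independent of $\lambda$.

Now add the identities for the two signs. On the boundary $v_+=v_-$ and $k=\tau(2\lambda^2|\nabla\eta|^2\pm\lambda\Delta\eta)$, so all boundary terms cancel except one, which is bounded by
\[
C\tau^2\lambda^2\int_{\partial\Omega}|v_+|^2\le C\lambda^{-1}\big(\tau\lambda^2\|\nabla v_+\|^2+\tau^3\lambda^4\|v_+\|^2\big).
\]
Fix $\lambda$ large, and then $\theta$ small and $\tau_0$ large. Using $2\re(P_1v,P_2v)\le\|P_1v+P_2v\|^2$ and $e^{-\lambda\eta}\le e^{\lambda\eta}$, we arrive at
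\[
\tau^3\|w\|_+^2\lesssim\|(L-z)w\|_+^2+\tau^3\|1_{\omega_0}w\|_+^2+\tau\|1_{\omega_0}\nabla w\|_+^2 .
\]
Finally, pair $(L-z)w$ with $\chi^2e^{2\tau\varphi}w$, where $\chi\in C_c^\infty(\omega)$ equals $1$ on $\omega_0$. The real part gives $\|\chi\nabla w\|_+^2\lesssim\tau^2\|1_\omega w\|_+^2+\tau^{-2}\|(L-z)w\|_+^2$, which removes the last term.
\end{proof}

We shall also need a smoothing operator that respects the weight. In the following lemma, and in Sections~\ref{S3} and~\ref{S4}, $\varphi$ is arbitrary.

\begin{lem}\label{smooth}
Let $\Lambda=K\tau$, with $K$ fixed and large enough, and let $G=\Lambda^2(L+\Lambda^2)^{-1}$. Then $\|Gg\|_{j+2,\pm}\lesssim\|g\|_{j,\pm}$ for each $j\ge0$.
\end{lem}

\begin{proof}
Let $v=Gg$. Testing the equation with $e^{\pm2\tau\varphi}v$ yields $\|v\|_{1,\pm}\lesssim\|g\|_\pm$. The function $\tilde v=e^{\pm\tau\varphi}v$ satisfies $\partial_\nu\tilde v=\pm\tau(\partial_\nu\varphi)\tilde v$. Elliptic regularity for the Neumann problem therefore gives
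\[
\|\tilde v\|_{H^{j+2}}\lesssim\|\Delta\tilde v\|_{H^j}+\tau\|\tilde v\|_{H^{j+1}}\lesssim\tau^{j+2}\big(\|g\|_{j,\pm}+\|v\|_{j+1,\pm}\big),
\]
and we conclude by induction on $j$.
\end{proof}

\section{Discrete Exterior Calculus on a Voronoi Complex}\label{S3}
Only primal cochains of degrees zero and one are needed. We follow \cite{SSS}, except that the dual cells are cut off by the smooth boundary and need not meet their primal cells.

\subsection{Primal and dual cells}
\begin{dfn}
Let $V\subset\overline\Omega$ be a finite nonempty set of sites, with covering radius $h=\max_{y\in\overline\Omega}\operatorname{dist}(y,V)$.
\begin{itemize}
\item The dual cell $\star p$ of $p\in V$ consists of the points of $\Omega$ whose only nearest site is $p$. We put $\mathsf p(y)=p$ for $y\in\star p$.
\item For $e=[p,q]$, the dual cell $\star e$ consists of the points of $\Omega$ whose nearest sites are exactly $p$ and $q$. We call $e$ an edge if the $(n-1)$-dimensional measure $|\star e|$ is positive.
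\item The boundary dual cell $\star_{\rm b}p$ is the part of $\partial\Omega$ on which the inner trace of $\mathsf p$ equals $p$.
\end{itemize}
\end{dfn}

Each edge is given one orientation, and we write $|e|=|q-p|$ and $t_e=(q-p)/|e|$. The cell $\star e$ lies in the bisector of $e$. Hence, for $y\in\star e$, we have $(y-p)\cdot t_e=|e|/2$, and the segment $e$ lies in the closed ball $B(y,h)$. Nothing else is assumed: cells may be arbitrarily thin and may have arbitrarily many neighbours.

\begin{dfn}
The space $X_h\subset L^2(\Omega)$ of $0$-cochains consists of the functions that take a constant value $u_p$ on each $\star p$. The exterior derivative is $\dd u(e)=u_q-u_p$. The diagonal Hodge star defines the form $a_h$ and the Laplacian $A$ on $X_h$ by
\[
(Au,\psi)=a_h(u,\psi)=\sum_e\frac{|\star e|}{|e|}\,\dd u(e)\,\overline{\dd\psi(e)} .
\]
The orthogonal projection onto $X_h$ is denoted by $P$, and $Iv=v\circ\mathsf p$ for continuous $v$.
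\end{dfn}

Thus $\dot u+Au=0$ is the diffusion system of \cite[Section 5.2]{SSS} with zero boundary input. It is also the two-point finite volume scheme for the Neumann problem.

\subsection{Summation by parts}
If an $H^1$ vector field $J_p$ is given for every site, the divergence theorem on the dual cells reads
\begin{equation}\label{eq:gauss}
\sum_p\int_{\star p}\dv J_p=\sum_e\int_{\star e}(J_p-J_q)\cdot t_e+\sum_p\int_{\star_{\rm b}p}J_p\cdot\nu .
\end{equation}
The choice $J_p=u_pJ$ gives the summation by parts formula of \cite{SSS} in lowest degree,
\begin{equation}\label{eq:sbp}
\sum_e\dd u(e)\int_{\star e}J\cdot t_e+\int_\Omega u\dv J=\sum_pu_p\int_{\star_{\rm b}p}J\cdot\nu .
\end{equation}
The boundary cells lead to the following substitute for shape regularity.

\begin{prop}\label{mass}
Let $\mathcal S(u)=\sum_e|e||\star e|(|u_p|^2+|u_q|^2)$. For $h\le1$ and $u\in X_h$,
\[
\mathcal S(u)\lesssim\|u\|^2+h^4a_h(u,u).
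\]
\end{prop}

\begin{proof}
By the exterior ball condition, $(y-p)\cdot\nu(y)\ge-C|y-p|^2$ for $y\in\partial\Omega$ and $p\in\overline\Omega$. Hence (\ref{eq:gauss}) with $J_p=|u_p|^2(y-p)$ gives
\[
\mathcal S(u)\le2n\|u\|^2+Ch^2\sum_p|\star_{\rm b}p||u_p|^2 .
\]
Apply (\ref{eq:sbp}) to $|u|^2$ and to a fixed smooth field with $J\cdot\nu=1$ on $\partial\Omega$:
\[
\sum_p|\star_{\rm b}p||u_p|^2\lesssim\|u\|^2+\sum_e|\star e||\dd u(e)|(|u_p|+|u_q|)\lesssim\|u\|^2+a_h(u,u)^{1/2}\mathcal S(u)^{1/2}.
\]
Young's inequality completes the proof.
\end{proof}

\subsection{Weighted energy estimates}
From now on $\tau\ge1$ and $\tau h\le c_0$, with $c_0$ a small constant. The weights $e^{\pm\tau\varphi}$ then vary by a bounded factor over distances $O(h)$, a fact we use without further comment. Put
\[
\varrho=Ie^{\pm\tau\varphi},\qquad\varrho_e^2=\tfrac12(\varrho_p^2+\varrho_q^2),\qquad|u|_\pm^2=\sum_e\frac{|\star e|}{|e|}\varrho_e^2|\dd u(e)|^2 .
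\]

\begin{prop}\label{energy}
If $c_0$ is small enough, then for all $u\in X_h$
\begin{equation}\label{eq:energy}
\big|a_h(u,\varrho^2u)-|u|_\pm^2\big|\le\tfrac12|u|_\pm^2+C\tau^2\|u\|_\pm^2,\qquad|\varrho^2u|_\mp\lesssim|u|_\pm+\tau\|u\|_\pm .
\end{equation}
\end{prop}

\begin{proof}
Since $|\dd\varrho(e)|\lesssim\tau|e|\varrho_e$, we have $a_h(\varrho u,\varrho u)\lesssim|u|_\pm^2+\tau^2\mathcal S(\varrho u)$. Apply Proposition~\ref{mass} to $\varrho u$ and absorb the term $h^4\tau^2\mathcal S(\varrho u)$, to get
\[
\mathcal S(\varrho u)^{1/2}\lesssim\|u\|_\pm+h^2|u|_\pm .
\]
The product rule $\dd(\varrho^2u)=\varrho_e^2\,\dd u+\frac12(u_p+u_q)\,\dd(\varrho^2)$ bounds the left side of the first inequality by $C\tau|u|_\pm\mathcal S(\varrho u)^{1/2}$. It bounds the left side of the second by $C(|u|_\pm+\tau\mathcal S(\varrho u)^{1/2})$. Both claims follow because $\tau h^2\le c_0^2$.
\end{proof}

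Let $\Lambda=K\tau$ with $K$ fixed and large enough, and define
\[
b_h(u,\psi)=a_h(u,\psi)+\Lambda^2(u,\psi),\qquad G_h=\Lambda^2(A+\Lambda^2)^{-1}P .
\]
Taking $\psi=\varrho^2u$ and using (\ref{eq:energy}), we obtain the stability estimate
\begin{equation}\label{eq:stab}
|u|_\pm+\tau\|u\|_\pm\lesssim\sup_{0\ne\psi\in X_h}\frac{|b_h(u,\psi)|}{|\psi|_\mp+\tau\|\psi\|_\mp}.
\end{equation}
In particular, $\|G_hg\|_\pm\lesssim\|g\|_\pm$ for every $g\in L^2(\Omega)$.

\section{Error Analysis with Exponential Weights}\label{S4}
In this section we compare $G_h$ with $G$. Both operators are real, so we may work with real functions.

A function $v\in H^j(\Omega)$ is extended to $\R^n$ by applying Stein's extension operator \cite{Stein} to $e^{\pm\tau\varphi}v$ and dividing by the weight. That operator is bounded on all Sobolev spaces at once, so the weighted norms over $\R^n$ are controlled by those over $\Omega$. We use the same symbols for both. Let $N_jv(x)=\sup_{B(x,2h)}|D^jv|$. Sobolev's inequality on balls of radius $2h$ gives
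\begin{equation}\label{eq:sob}
\|N_jv\|_\pm\lesssim\tau^j\|v\|_{j+n,\pm}.
\end{equation}

Integrals over dual facets are converted into volume integrals as follows. For each edge $e=[p,q]$ consider the pyramid $\{p+s(y-p):y\in\star e,\ 0<s<1\}$. These pyramids are disjoint, and their volume element is $\frac12|e|s^{n-1}\,ds\,dy$. Writing $g(y)=\int_0^1\frac{d}{ds}\big[s^ng(p+s(y-p))\big]ds$, we find for $g\ge0$
\begin{equation}\label{eq:pyr}
\sum_e|e|\int_{\star e}g\le2\int_{\R^n}(ng+h|\nabla g|),\qquad\sum_e|e|\int_{\star e}g\le2n\int_{\R^n}\sup_{B(x,h)}g\;dx .
\end{equation}
The first inequality holds for $g\in W^{1,1}(\R^n)$; the second needs no differentiability.

\subsection{First-order estimates}
\begin{prop}\label{first}
For $g\in L^2(\Omega)$,
\begin{equation}\label{eq:first}
\|(G_h-G)g\|_\pm\lesssim\tau h\|g\|_\pm .
\end{equation}
If $g\in H^n(\Omega)$, then also
\begin{equation}\label{eq:firstI}
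|G_hg-IGg|_\pm+\tau\|G_hg-IGg\|_\pm\lesssim\tau^2h\|g\|_{n,\pm}.
\end{equation}
\end{prop}

\begin{proof}
Let $v=Gg$ and $u=G_hg$. For $\psi\in X_h$ we have $b_h(u,\psi)=\Lambda^2(g,\psi)=(Lv,\psi)+\Lambda^2(v,\psi)$. Since $\partial_\nu v=0$, formula (\ref{eq:sbp}) shows that, for any $\tilde v\in C^2(\R^n)$,
\begin{equation}\label{eq:res}
b_h(u-I\tilde v,\psi)=\sum_e\dd\psi(e)\int_{\star e}r_e+\Lambda^2(v-I\tilde v,\psi),\qquad r_e=t_e\cdot\nabla v-\frac{\tilde v(q)-\tilde v(p)}{|e|}.
\end{equation}
Here $r_e$ is the residual of the Hodge star. For $y\in\star e$,
\[
|r_e(y)|\le|\nabla(v-\tilde v)(y)|+h\sup_{B(y,h)}|D^2\tilde v|,
\]
while $|v-I\tilde v|\le|v-\tilde v|+hN_1\tilde v$ in $\Omega$. The Cauchy-Schwarz inequality, (\ref{eq:pyr}) and (\ref{eq:stab}) now give
\begin{align*}
|u-I\tilde v|_\pm+\tau\|u-I\tilde v\|_\pm\lesssim{}&\|D(v-\tilde v)\|_\pm+h\|D^2(v-\tilde v)\|_\pm+h\|N_2\tilde v\|_\pm\\
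&+\tau\|v-\tilde v\|_\pm+\tau h\|N_1\tilde v\|_\pm .
\end{align*}
If $g\in H^n$, take $\tilde v=v$; then (\ref{eq:sob}) and Lemma~\ref{smooth} yield (\ref{eq:firstI}).

For general $g$, let $\tilde v$ be the mollification of $v$ at scale $h$. Then $\|N_j\tilde v\|_\pm\lesssim\|D^jv\|_\pm$ for $j\le2$, and $\|D^j(v-\tilde v)\|_\pm\lesssim h\|D^{j+1}v\|_\pm$ for $j\le1$. The right side above is thus $O(\tau^2h\|v\|_{2,\pm})$, and $\|v-I\tilde v\|_\pm\lesssim\tau h\|v\|_{1,\pm}$. Lemma~\ref{smooth} gives (\ref{eq:first}).
\end{proof}

\subsection{Second-order estimates}
Between smooth functions the error is one order smaller. The reason is that the displacement $Z(y)=\mathsf p(y)-y$, which has size $h$, is the gradient of a Lipschitz function of size $h^2$, namely $-\frac12\operatorname{dist}(y,V)^2$. Integration by parts and the trace inequality in $W^{1,1}$ therefore give
\begin{equation}\label{eq:Z}
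\Big|\int_\Omega J\cdot Z\Big|\lesssim h^2\|J\|_{W^{1,1}(\Omega)} .
\end{equation}

\begin{prop}\label{second}
For $g\in L^2(\Omega)$, we have $\|G^n(G_h-G)G^ng\|_+\lesssim(\tau h)^2\|g\|_+$.
\end{prop}

\begin{proof}
The operator $G$ is self-adjoint and $2n\ge n+1$. By duality and Lemma~\ref{smooth}, it suffices to prove
\begin{equation}\label{eq:bil}
|((G_h-G)g,g')|\lesssim(\tau h)^2\quad\text{whenever}\quad\|g\|_{n+1,+}\le1,\quad\|g'\|_{n+1,-}\le1 .
\end{equation}
Put $v=Gg$, $w=Gg'$, $u=G_hg$ and $u'=G_hg'$. Then $\|v\|_{n+3,+}\lesssim1$ and $\|w\|_{n+3,-}\lesssim1$. We have $\Lambda^2(u,g')=b_h(u,u')$ and $b_h(Iv,u')=\Lambda^2(Iv,g')$. Together with (\ref{eq:res}) for $\tilde v=v$ and $\psi=Iw$, this gives
\begin{equation}\label{eq:split}
\Lambda^2(u-v,g')=b_h(u-Iv,u'-Iw)+\Lambda^2(Iv-v,g'-Iw)+E,
\end{equation}
where $E=\sum_e\dd(Iw)(e)\int_{\star e}r_e$. We show that each of the three terms is $O(\tau^4h^2)$.

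For the first term this follows from (\ref{eq:firstI}), applied once with each sign.

For the second, write $g'-Iw=(g'-w)+(w-Iw)$. The product $(Iv-v,w-Iw)$ is $O(\tau^2h^2)$ by (\ref{eq:sob}). So is $(Iv-v,g'-w)$, as we see from $Iv-v=\nabla v\cdot Z+O(h^2N_2v)$ and (\ref{eq:Z}) with $J=(g'-w)\nabla v$.

For the third, let $m_e$ be the midpoint of $e$ and let $y\in\star e$. Taylor expansion at $y$ gives
\begin{align*}
r_e(y)&=-D^2v(y)(t_e,m_e-y)+O\big(h^2\textstyle\sup_{B(y,h)}|D^3v|\big),\\
\dd(Iw)(e)&=|e|\big(t_e\cdot\nabla w(y)+O(h\textstyle\sup_{B(y,h)}|D^2w|)\big).
\end{align*}
By (\ref{eq:pyr}) and (\ref{eq:sob}), the remainders contribute to $E$ at most
\[
Ch^2\int_{\R^n}(N_1w\,N_3v+N_2w\,N_2v)\lesssim\tau^4h^2 .
\]
Introduce the fields $J_p(y)=\frac12D^2v(y)(p-y,p-y)\nabla w(y)$. They are tangent to $\partial\Omega$, and $J_q-J_p=|e|\,D^2v(t_e,m_e-y)\nabla w$. By (\ref{eq:gauss}), the leading part of $E$ is
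\begin{align*}
\sum_e\int_{\star e}(J_p-J_q)\cdot t_e&=\sum_p\int_{\star p}\dv J_p\\
&=\int_\Omega\tfrac12D^3v(Z,Z,\nabla w)+\tfrac12D^2v(Z,Z)\Delta w-D^2v(\nabla w,Z).
\end{align*}
The first two summands contribute $O(\tau^4h^2)$ because $|Z|\le h$. The last does so by (\ref{eq:Z}) with $J=(D^2v)\nabla w$. Dividing (\ref{eq:split}) by $\Lambda^2$ proves (\ref{eq:bil}).
\end{proof}

\section{Carleman Estimates on a Voronoi Complex}\label{S5}
We can now prove the main result. The weight $\varphi$ and the numbers $\theta$ and $\tau_0$ are those of Theorem~\ref{cont}.

\begin{thm}\label{main}
There are $c_*,C>0$, depending only on $\Omega$, $\omega$ and $\varphi$, with the following property. Let $V\subset\overline\Omega$ be any finite set, with covering radius $h$, and let
\[
\tau_0\le\tau\le\tau_h:=c_*h^{-4/5},\qquad z\in\mathbb C,\qquad|\re z|\le\theta\tau^2 .
\]
Then every $u\in X_h$ satisfies
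\begin{equation}\label{eq:main}
\tau^{3/2}\|u\|_++\tau^{1/2}|u|_+\le C\big(\|(A-z)u\|_++\tau^{3/2}\|1_\omega u\|_+\big).
\end{equation}
\end{thm}

\begin{proof}
Note that $\tau h\le\tau^{5/4}h\le c_*^{5/4}$, so the preceding sections apply if $c_*$ is small. Put $f=(A-z)u$, and pair this equation with $\varrho^2u$. By (\ref{eq:energy}), the real and imaginary parts give
\[
|u|_+^2\lesssim\tau^2\|u\|_+^2+\|f\|_+\|u\|_+,\qquad|\im z|\,\|u\|_+^2\lesssim\tau^2\|u\|_+^2+\|f\|_+\|u\|_+ .
\]
The first inequality shows that only $\tau^{3/2}\|u\|_+$ needs to be estimated. The second provides a constant $K_1$ such that $\tau^2\|u\|_+\lesssim\|f\|_+$ whenever $|\im z|\ge K_1\tau^2$. We may thus assume $|z|\le(K_1+1)\tau^2$.

Fix $K$ so large that $|z|\le\Lambda^2/2$. Put $\alpha=1+z/\Lambda^2$, so that $\frac12\le|\alpha|\le\frac32$, and abbreviate
\[
\mathcal E=\tau h\|u\|_++\tau^{-2}\|f\|_+ .
\]
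The equation for $u$ can be written as $u=\alpha G_hu+\Lambda^{-2}G_hf$. Therefore
\[
r:=u-\alpha Gu=\alpha(G_h-G)u+\Lambda^{-2}G_hf
\]
satisfies $\|r\|_+\lesssim\mathcal E$, by (\ref{eq:first}). Since $u-(\alpha G)^ju=\sum_{i<j}(\alpha G)^ir$, it follows that
\begin{equation}\label{eq:close}
\|u-\alpha^jG^ju\|_+\lesssim\mathcal E\qquad(j=n,\ n+1).
\end{equation}

We apply the continuous estimate to $U=G^{n+1}u\in D(L)$. From the identity $(L-z)G=\Lambda^2(1-\alpha G)$ we obtain
\[
(L-z)U=\Lambda^2G^nr=\Lambda^2\alpha\,G^n(G_h-G)u+G^nG_hf .
\]
In the first term split $u=\alpha^nG^nu+(u-\alpha^nG^nu)$. Proposition~\ref{second} applies to the first part, and (\ref{eq:first}) together with (\ref{eq:close}) to the second. Hence
\[
\|(L-z)U\|_+\lesssim\tau^2\big((\tau h)^2\|u\|_++\tau h\,\mathcal E\big)+\|f\|_+\lesssim\tau^4h^2\|u\|_++\|f\|_+ .
\]
Insert this into (\ref{eq:cont}), and use (\ref{eq:close}) to pass from $U$ back to $u$ on both sides:
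\[
\tau^{3/2}\|u\|_+\lesssim\|f\|_++\tau^{3/2}\|1_\omega u\|_++(\tau^{5/2}h^2+\tau h)\,\tau^{3/2}\|u\|_+ .
\]
As $\tau^{5/2}h^2\le c_*^{5/2}$, the last term is absorbed when $c_*$ is small.
\end{proof}

\begin{rmk}
The exponent comes from the competition between the gain $\tau^{3/2}$ of the continuous estimate and the discretization error $\tau^4h^2$. Proposition~\ref{first} alone would give the error $\tau^3h$ and the smaller range $\tau\le c\,h^{-2/3}$.
\end{rmk}

\section{Control of Diffusion on a Voronoi Complex}\label{S6}
Let $0<T\le1$, and let $\mathsf q\in L^\infty(0,T;X_h)$ be a real potential with $|\mathsf q|\le Q$. Constants in this section may also depend on $Q$. The controlled system is
\begin{equation}\label{eq:sys}
\dot x+Ax+\mathsf qx=P(1_\omega k),\qquad x(0)=x_0\in X_h .
\end{equation}

\subsection{Observation over a short interval}
\begin{prop}\label{step}
There are $b,C_1,\tau_1\ge1$ with the following property. If $\tau_1\le\tau\le\tau_h$, $\ell=b/\tau$, and $\dot y+Ay+\mathsf qy=0$ on $(0,\ell)$ with $|\mathsf q|\le Q$, then
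\begin{equation}\label{eq:step}
\|y(\ell)\|^2\le e^{C_1\tau}\int_0^\ell\|1_\omega y\|^2dt+e^{-\tau}\|y(0)\|^2 .
\end{equation}
\end{prop}

\begin{proof}
Write $[v]^2=\int_\R\|v(t)\|_+^2dt$. We claim that there is a $\delta_0>0$ such that
\begin{equation}\label{eq:para}
\tau^{3/2}[v]\lesssim[\dot v+Av-av]+\tau^{3/2}[1_\omega v]
\end{equation}
for all $v\in H^1(\R;X_h)$ and all real Lipschitz functions $a(t)$ with $|a|\le\theta\tau^2$ and $|\dot a|\le\delta_0\tau^3$.

For constant $a$, this follows from (\ref{eq:main}) by the Fourier transform in $t$. In general, choose $\chi\in C_c^\infty(-1,1)$ with $\sum_j\chi(t-j)^2=1$, and put $s=M\tau^{-3/2}$. Apply the constant case to $\chi(t/s-j)v$, with the constant $a(js)$, and sum the squares over $j\in\mathbb Z$. The additional terms are $O\big((M^{-1}+\delta_0M)\tau^{3/2}[v]\big)$. They are absorbed if we take $M$ large and then $\delta_0$ small.

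Adding a constant to $\varphi$, we may suppose that $0\le\varphi\le\bar\varphi$ on $\overline\Omega$. Fix $\delta\le\min(\delta_0,\theta)$ with $\theta^2/(8\delta)\ge\bar\varphi+2$, and set
\[
b=2\theta/\delta,\qquad g(t)=-\tfrac12\delta\tau^3(t-\ell/2)^2 .
\]
The function $a=\dot g$ on $[0,\ell]$, extended by constants, is admissible in (\ref{eq:para}). Take $v=\zeta(t/\ell)e^gy$, where $\zeta\in C_c^\infty(0,1)$ equals $1$ on $[\frac14,\frac34]$. Then
\[
\dot v+Av-av=-\mathsf qv+\ell^{-1}\zeta'(t/\ell)e^gy .
\]
For large $\tau$ the term $\mathsf qv$ is absorbed, and $\|y(t)\|\le2\|y(t')\|$ whenever $0\le t'\le t\le\ell$. Where $\zeta'(t/\ell)\ne0$ we have $g\le-(\bar\varphi+2)\tau$, while $g\ge-1$ for $|t-\ell/2|\le\tau^{-3/2}$. Hence (\ref{eq:para}) gives
\[
\tau^{3/4}\|y(\ell)\|\lesssim\ell^{-1/2}e^{-2\tau}\|y(0)\|+\tau^{3/2}e^{\bar\varphi\tau}\Big(\int_0^\ell\|1_\omega y\|^2dt\Big)^{1/2},
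\]
which implies (\ref{eq:step}) for large $\tau$.
\end{proof}

\subsection{Null controllability}
\begin{thm}\label{null}
There are $c,C>0$, depending only on $\Omega$, $\omega$ and $Q$, with the following property. For every finite $V\subset\overline\Omega$ with $h\le cT^{5/4}$ and every $x_0\in X_h$, there is a control $k$ in (\ref{eq:sys}) such that
\[
\|k\|_{L^2((0,T)\times\Omega)}\le e^{C/T}\|x_0\|,\qquad\|x(T)\|\le\exp(-cTh^{-8/5})\|x_0\| .
\]
\end{thm}

\begin{proof}
Let $y$ solve $\dot y+Ay+\mathsf q(T-t)y=0$ on $(0,T)$. We sum (\ref{eq:step}) over consecutive intervals, adapting the telescoping argument of \cite{Miller1}. Put
\[
\sigma_0=\max\{\tau_1,\,2Q,\,4b(C_1+1)/T\},\qquad\sigma_{j+1}=\min\{\tau_h,\,(1+1/C_1)\sigma_j\}.
\]
The assumption on $h$ ensures that $\sigma_0\le\tau_h$. Define times and weights by
\[
t_0=T,\quad t_{j+1}=t_j-b/\sigma_j,\qquad W_0=e^{-C_1\sigma_0},\quad W_{j+1}=W_je^{-\sigma_j}.
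\]
By induction $W_j\le e^{-C_1\sigma_j}$. As long as $t_{j+1}\ge0$, Proposition~\ref{step} therefore yields
\[
W_j\|y(t_j)\|^2-W_{j+1}\|y(t_{j+1})\|^2\le\int_{t_{j+1}}^{t_j}\|1_\omega y\|^2dt .
\]
Let $J$ be the last index with $t_J\ge0$. The steps with $\sigma_j<\tau_h$ have total length at most $T/4$, and $t_J<T/4$. So at least $T\tau_h/(2b)$ of the first $J$ steps have $\sigma_j=\tau_h$. Summing, and using $\|y(t_J)\|\le e^Q\|y(0)\|$ and $2Q\le T\tau_h^2/(4b)$, we obtain
\begin{equation}\label{eq:obs}
\|y(T)\|^2\le e^{C_1\sigma_0}\int_0^T\|1_\omega y\|^2dt+\varepsilon^2\|y(0)\|^2,\qquad\varepsilon^2=e^{-T\tau_h^2/(4b)} .
\end{equation}

By (\ref{eq:obs}) and the Riesz representation theorem, there are $k$ and $\xi\in X_h$ with $e^{-C_1\sigma_0}\|k\|^2_{L^2}+\varepsilon^{-2}\|\xi\|^2\le\|x_0\|^2$ such that, for all solutions $y$,
\[
(x_0,y(T))=(\xi,y(0))-\int_0^T(k(t),1_\omega y(T-t))\,dt .
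\]
Pairing (\ref{eq:sys}) with $y(T-t)$ and integrating shows that $x(T)=\xi$. Since $\sigma_0\lesssim1/T$ and $\tau_h^2=c_*^2h^{-8/5}$, the theorem follows.
\end{proof}

\subsection{The spectral inequality}
\begin{thm}\label{spec}
There are $c,C>0$, depending only on $\Omega$ and $\omega$, with the following property. For every finite $V\subset\overline\Omega$, every $\mu$ with $1\le\mu\le c\,h^{-4/5}$, and every linear combination $u$ of eigenvectors of $A$ with eigenvalues at most $\mu^2$,
\[
\|u\|\le e^{C\mu}\|1_\omega u\| .
\]
\end{thm}

\begin{proof}
Let $\|u\|=1$ and $y(t)=e^{-tA}u$. Choose a nonempty open set $\omega'\Subset\omega$. We use Proposition~\ref{step} for $\omega'$, with $\mathsf q=0$ and with $\tau$ a fixed multiple of $\mu$, so large that $\tau\ge\max(\tau_1,2)$ and $2\mu^2\ell\le\tau/2$. Then $\|y(\ell)\|^2\ge e^{-\tau/2}$, and (\ref{eq:step}) gives
\begin{equation}\label{eq:low}
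\sup_{[0,\ell]}\|1_{\omega'}y\|\ge e^{-C_2\tau}.
\end{equation}

We next move this lower bound to a shorter interval. The function $\log\|1_{\omega'}y(t)\|$ is subharmonic in $t\in\mathbb C$, and is at most $\tau$ on the disc $|t|\le2\ell$. For $0<\kappa\le\frac12$ let $m=\sup_{[0,\kappa\ell]}\|1_{\omega'}y\|\le1$. Consider the Green potential, in this disc, of the uniform probability measure on $[0,\kappa\ell]$. It is at most $C\log(1/\kappa)$ everywhere, and at least an absolute positive constant on $[0,\ell]$. Comparing with it by the maximum principle, we find
\[
\log\|1_{\omega'}y(t)\|\le\tau+\frac{c\log m}{\log(1/\kappa)}\qquad(0\le t\le\ell).
\]
Together with (\ref{eq:low}), this gives $m\ge\exp(-C_3\tau\log(1/\kappa))$.

An upper bound for $m$ comes from Davies' method of exponential weights \cite{Davies}. Take a smooth weight that is $0$ on $\omega'$, is $-1$ on $\overline\Omega\setminus\omega$, and lies between these values. Proposition~\ref{energy} for this weight, with a parameter $\sigma$ in place of $\tau$, shows that $\frac{d}{dt}\|\varrho y\|^2\lesssim\sigma^2\|\varrho y\|^2$. Thus
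\[
\|1_{\omega'}y(t)\|\le Ce^{C_4\sigma^2t}\big(\|1_\omega u\|+e^{-\sigma}\big).
\]
With $\sigma=\tau/(2C_4b\kappa)$ we get $m\le Ce^{\sigma/2}\|1_\omega u\|+Ce^{-\sigma/2}$. Since $1/\kappa$ grows faster than $\log(1/\kappa)$, we can fix $\kappa$, independently of $\tau$, so that $\sigma\ge1$ and the last term is at most half of the lower bound for $m$. It follows that $\|1_\omega u\|\ge e^{-C\mu}$. The conditions $\tau\le\tau_h$ and $\sigma h\le c_0$ used above hold if $c$ is small.
\end{proof}

\section{An Example: Optimality of the Exponent}\label{S7}
We now show that (\ref{eq:main}) fails when $\tau^{5/4}h$ is a large constant, whatever weight is chosen. The test function is a Gaussian beam, as in H\"ormander's proof that subellipticity of the weight is necessary \cite{Hormander}. Here the beam is confined by a variation of the mesh spacing on the length scale $\tau^{-1/2}$.

\begin{thm}\label{sharp}
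Let $\varphi$ be any smooth real function whose gradient does not vanish identically on $\Omega\setminus\overline\omega$. For every $C_0$ there is a $K_0$ with the following property. For all sufficiently large $\tau$ there are a set $V\subset\Omega$ with $h\le K_0\tau^{-5/4}$, whose sites are at least $h/(4\sqrt n)$ apart, and a $u\in X_h$ such that
\[
1_\omega u=0,\qquad\tau^{3/2}\|u\|_+>C_0\|Au\|_+ .
\]
\end{thm}

\begin{proof}
Choose coordinates so that $0\in\Omega\setminus\overline\omega$ and $\nabla\varphi(0)=(\gamma,0,\dots,0)$ with $\gamma>0$, and normalize $\varphi(0)=0$. Let $M\ge1$, to be fixed at the end, and put
\[
X=\tau^{1/2}x,\qquad\delta^2=96M\gamma^{-3}\tau^{-5/2}.
\]
Fix a smooth function $s:\R\to[1,2]$, constant outside a bounded interval on each side, with $s(X_1)^2=\frac52-X_1$ for $|X_1|\le1$.

In the directions $2,\dots,n$ take the nodes $\delta\mathbb Z$. In the first direction take nodes $\xi_i$, $i\in\mathbb Z$, with $\xi_0=0$ and $\xi_{i+1}=\xi_i+\delta s(\tau^{1/2}\xi_i)$. For large $\tau$ the recursion is invertible, so it also determines the nodes with $i<0$. Let $V$ be the part of the product grid that lies in $\Omega$. Its sites are at least $\delta$ apart, and the interior ball condition gives $h\le4\sqrt n\,\delta$ for large $\tau$.

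Near the origin the dual cells are boxes, and $-A$ is the sum of the three-point second differences in the coordinate directions. If $h_+$ and $h_-$ are the two spacings adjacent to a node, such a difference applied to a smooth function $f$ equals
\begin{equation}\label{eq:three}
f''+\tfrac13(h_+-h_-)f'''+\tfrac1{12}(h_+^2-h_+h_-+h_-^2)f''''+O\big(\delta^3\sup|f^{(5)}|\big),
\end{equation}
the supremum being taken over the stencil. In the first direction $h_\pm=\delta s(X_1)+O(\delta^2\tau^{1/2})$, and in the others $h_\pm=\delta$.

Let $\chi$ be a smooth function supported in $|X|<1$ and equal to $1$ for $|X|\le\frac12$. Define
\[
B_0(X)=\exp\big(-M|X|^2+2iMX_1X_2-14iMX_2\big),\qquad B=\chi B_0,
\]
\[
F(x)=e^{-\gamma\tau(x_1+ix_2)},\qquad u=I\big(F(x)B(X)\big).
\]
For large $\tau$ we have $1_\omega u=0$. Write $\mathcal D=\partial_{X_1}+i\partial_{X_2}$. The function $F$ is harmonic, so
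\[
-\Delta(FB)=F\big(2\gamma\tau^{3/2}\mathcal DB+O(\tau)\big).
\]
Moreover, $\partial_j^4(FB)=F\big(\gamma^4\tau^4B+O(\tau^{7/2})\big)$ for $j=1,2$, and $\partial_j^4(FB)=F\cdot O(\tau^2)$ for $j\ge3$. The third-order term and the remainder in (\ref{eq:three}) are $F\cdot O(\delta^2\tau^{7/2}+\delta^3\tau^5)=F\cdot o(\tau^{3/2})$. Since $\frac1{12}\delta^2\gamma^4\tau^4=8\gamma M\tau^{3/2}$, we obtain, uniformly at the sites as $\tau\to\infty$,
\[
\tau^{-3/2}F^{-1}Au=2\gamma\,\mathcal DB-8\gamma M(s^2+1)B+o(1).
\]
Direct differentiation gives $\mathcal DB_0=(14M-4MX_1)B_0$, which equals $4M(s^2+1)B_0$ for $|X_1|\le1$. The right side above therefore reduces to $2\gamma B_0\,\mathcal D\chi+o(1)$.

For large $\tau$, both $u$ and $Au$ are supported in $|X|\le2$. On this set $e^{\tau\varphi}|F|$ converges uniformly to $e^{H(X)}$, where $H(X)=\frac12D^2\varphi(0)(X,X)$. As $\tau\delta\to0$, the discrete norms are asymptotically Riemann sums, and
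\[
\lim_{\tau\to\infty}\frac{\|Au\|_+}{\tau^{3/2}\|u\|_+}=\frac{2\gamma\|e^HB_0\,\mathcal D\chi\|_{L^2(\R^n)}}{\|e^HB\|_{L^2(\R^n)}}\le CM^{n/4}e^{-M/4},
\]
with $C$ independent of $M$. It remains to fix $M$ so large that this is less than $1/C_0$, and to take $K_0=4\sqrt n\,(96M\gamma^{-3})^{1/2}$.
\end{proof}

\begin{rmk}
There is no conflict with \cite{BHL2}. The grids above are images of uniform grids under maps whose second derivatives grow like $\tau^{1/2}$, whereas the estimates of \cite{BHL2} depend on uniform bounds for the derivatives of the map.
\end{rmk}

\section{Concluding Remarks}
Theorems~\ref{main} and~\ref{sharp} identify $h^{-4/5}$, up to a constant factor, as the largest parameter for which Carleman estimates hold uniformly over Voronoi complexes. The threshold is the same for quasi-uniform meshes as for meshes with no regularity at all. We close with two questions that these results leave open.

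\vspace{0.15cm}
\noindent\textbf{The size of the final state.} Optimality has been proved for the Carleman estimate only. We do not know whether the exponent $8/5$ in Theorems~\ref{null} and~\ref{spec} is the best possible on general meshes, or whether it can be raised towards the value $2$ known for Cartesian grids. Theorem~\ref{sharp} shows that the range of (\ref{eq:main}) cannot be enlarged for this purpose.

\vspace{0.15cm}
\noindent\textbf{Boundary ports.} We have treated an insulated boundary and a control acting in the interior. The boundary dual cells also carry natural inputs \cite{SSS}, and control through these would call for a version of Proposition~\ref{second} for traces. Dirichlet conditions and cochains of higher degree likewise remain to be studied.

\end{document}
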